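# The factorization forest theorem, one right ideal at a time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a one-page, self-contained proof that every homomorphism from a free semigroup to a finite semigroup $S$ has a factorization forest of height at most $3|S|$. Each step of the induction removes the generators of one principal right ideal. The proof uses no structure theory of semigroups and has no separate group case. One further paragraph gives the optimal bound $3|S|-1$.

## 1. Introduction

Let $\Gamma$ be an alphabet, $S$ a finite semigroup, and $\varphi:\Gamma^+\to S$ a homomorphism. Write $[w]=\varphi(w)$ for the *value* of a word $w$. A factorization $w=w_1\cdots w_n$ into $n\ge2$ nonempty words is *admissible* if $n=2$, or if $[w_1],\dots,[w_n]$ all equal the same idempotent.

A *factorization forest* chooses an admissible factorization for every word of length at least two. Letters have height $0$, and the height of a longer word is one more than the largest height of its chosen factors. The height of the forest is the supremum of the heights of all words.

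**Theorem.** *Every homomorphism $\varphi:\Gamma^+\to S$ to a finite semigroup has a factorization forest of height at most $3|S|$.*

### Previous results

Simon [11] proved the theorem with the bound $9|S|$, and Chalopin and Leung [3] obtained $7|S|$. The bound $3|S|$ is due independently to Colcombet [4] and Kufleitner [9]. Kufleitner [10] then obtained $3|S|-1$ and showed that this is tight for nontrivial groups. Colcombet [6] gives the bound $3N(S)-1$, where $N(S)\le|S|$ is a parameter defined from chains of $\mathcal J$-classes.

The simplest proofs of a linear bound that I know are those of Colcombet and Kufleitner, together with their later presentations [1, 2, 5, 6]. They have three layers: an argument for groups, an extension to one $\mathcal J$-class using its decomposition into $\mathcal H$-classes, and an induction over $\mathcal J$-classes. They take the theory of Green's relations as a prerequisite.

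Other proofs use the Krohn–Rhodes theorem [12], local divisors [7], or an induction on subsemigroups and alphabets [8]. These do not give a linear bound.

### What is new

The contribution is the proof in Section 2. It cuts a word into blocks whose values generate the same *right* ideal, rather than the same two-sided ideal. Products of such blocks can be cancelled on the left, and this is all that the usual argument for groups needs. The middle layer of the earlier proofs disappears, along with the structure theory that supports it. The only algebra that remains is two counting observations, (A) and (B) below, each proved in a few lines.

Section 3 shows that the same construction gives height at most $3|S|-r$, where $r\ge1$ is the number of principal right ideals of $S$. This includes the bound $3|S|-1$. Colcombet's bound in terms of $N(S)$, which is often smaller, is not reproved here.

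Two ingredients are borrowed. The Lemma below is the combinatorial part of the classical argument for groups, and is a special case of Colcombet's conversion of splits into trees [4]. The device of repeatedly removing a shortest suffix is used in [9], there for $\mathcal J$-classes.

## 2. The proof

Put $h(a)=0$ for each letter $a$. For a longer word put
$$h(w)=1+\min\,\max_i h(w_i),$$
where the minimum ranges over the admissible factorizations $w=w_1\cdots w_n$. Choosing a minimizing factorization for every word gives a forest in which $w$ has height $h(w)$. So it suffices to bound $h$.

**Lemma.** *Let $w=w_0w_1\cdots w_m$ be a product of nonempty blocks with $h(w_i)\le b$. Suppose the $m$ cuts between consecutive blocks are coloured with at most $k$ colours, so that the value of the factor between any two cuts of the same colour depends only on that colour. Then $h(w)\le b+3k$.*

*Proof.* Use induction on $k$. The case $m=0$, which includes $k=0$, is trivial. Otherwise choose a colour that occurs, and split $w$ at all cuts of that colour:
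$$w=x\,y_1\cdots y_t\,z,\qquad t\ge0 .$$
The cuts inside each piece use at most $k-1$ colours, so each piece has height at most $b+3(k-1)$. If $t\ge2$, the hypothesis gives $[y_1]=\dots=[y_t]=[y_1y_2]$, so this common value is idempotent. Thus joining the $y_i$ takes at most one more level, and attaching $x$ and $z$ takes at most two. ∎

*Proof of the Theorem.* Let $M=S\cup\{1\}$ be $S$ with a new identity adjoined, and give the empty word the value $1$. For $u\in\Gamma^*$ let
$$T(u)=\{\,s\in S : sM=[v]M\text{ for some nonempty factor }v\text{ of }u\,\}.$$
We prove by induction on the length of $u$ that
$$h(au)\le 3\,|T(u)|\qquad\text{for every letter }a. \tag{1}$$
This implies the Theorem, because $T(u)\subseteq S$.

For empty $u$, (1) is trivial. Let $u$ be nonempty, and put
$$I=[u]M,\qquad R=\{\,s\in S: sM=I\,\}.$$
Then $R\subseteq I$ and $R\subseteq T(u)$. Call a word *good* if its value lies in $R$. Thus $u$ is good and the empty word is not. We need two facts.

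**(A)** *If $yz$ is a factor of $u$ and $y$ is good, then $yz$ is good.*

Indeed, if $xyz$ is a prefix of $u$, then
$$[yz]M\ \subseteq\ [y]M\ =\ I\ =\ [u]M\ \subseteq\ [x]\cdot[yz]M .$$
The last set has no more elements than the first, so $[yz]M=I$.

**(B)** *For $c\in R$, the equation $ce=c$ has at most one solution $e\in R$.*

Indeed, if $e$ is a solution, then $cI=ceM=cM=I$. So left multiplication by $c$ maps the finite set $I$ onto itself. It is therefore injective on $I$, which contains $R$.

*Cutting.* Remove the shortest good suffix of $u$, and repeat on what remains until no good suffix is left. This gives
$$u=u_0\,w_1\cdots w_m,\qquad m\ge1 .$$
By (A),
$$w_i\cdots w_j\ \text{ is good whenever }1\le i\le j\le m. \tag{2}$$
For $i\ge1$ write $w_i=a_iu_i$ with $a_i$ a letter. Put $w_0=au_0$, so that $au=w_0w_1\cdots w_m$.

By construction, none of $u_0,\dots,u_m$ has a good suffix. By (A), none of them has a good factor, since such a factor would extend to a good suffix. Hence $T(u_i)\subseteq T(u)\setminus R$. Each $u_i$ is shorter than $u$, so by induction
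$$h(w_i)\le 3|T(u)|-3|R|\qquad(0\le i\le m). \tag{3}$$

*Colouring.* For $0\le i<m$, give the cut after $w_i$ the colour
$$c_i=[w_1]\cdot[w_1\cdots w_i],$$
so that $c_0=[w_1]$. The extra factor $[w_1]$ serves only to put $c_0$ in $R$. The other colours lie in $R$ too: they exist only if $m\ge2$, and then (2) gives
$$c_iM=[w_1]\,I=[w_1][w_2]M=I\qquad(i\ge1). \tag{4}$$

Suppose $c_i=c_j=c$ with $i<j$. The value $e=[w_{i+1}\cdots w_j]$ between these two cuts satisfies $ce=c$, and it lies in $R$ by (2). By (B), it depends only on $c$. The Lemma therefore applies with $k=|R|$, and (3) gives
$$h(au)\le\bigl(3|T(u)|-3|R|\bigr)+3|R|=3|T(u)|.\qquad∎$$

## 3. The optimal bound

The sets $\{s\in S:sM=I\}$, one for each principal right ideal $I$ of $S$, partition $S$. They are its $\mathcal R$-classes. Choosing the first colour carefully saves one level for each class.

**Proposition.** *If $S$ has $r$ principal right ideals, then $\varphi$ has a factorization forest of height at most $3|S|-r$, and in particular at most $3|S|-1$.*

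*Proof.* The set $T(u)$ is a union of $\mathcal R$-classes. Replace the right side of (1) by $\sum_C(3|C|-1)$, summed over the classes $C\subseteq T(u)$. This sum is at most $3|S|-r$. Since $T(u_i)\subseteq T(u)\setminus R$, the same induction works once we show that
$$h(au)\le b+3|R|-1,\qquad\text{where } b=\max_{0\le i\le m}h(w_i).$$

If $m=1$, then $h(au)\le b+1$. Let $m\ge2$, and put $c=[w_1][w_1\cdots w_m]$. The computation (4) shows that $c\in R$. Split $au$ at all cuts of colour $c$, if there are any:
$$au=x\,y_1\cdots y_t,\qquad t\ge0 .$$
By the Lemma, each piece has height at most $b+3(|R|-1)$. Every value $e=[y_i\cdots y_j]$ with $i\le j$ lies in $R$ and satisfies $ce=c$; for $j=t$ this holds by the choice of $c$. By (B), all these values are equal, so the common value is idempotent if $t\ge2$. Joining the $y_i$ and attaching $x$ therefore takes at most two more levels. ∎

## 4. Comparison with the earlier proofs

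The proof in [9] nests three inductions: on the $\mathcal J$-order, on a set of pairs of an $\mathcal L$-class and an $\mathcal R$-class, and on a set of prefix values in a group. It also relies on three facts about finite semigroups:

- $\mathcal J$-equivalent elements that are comparable in the $\mathcal R$-order are $\mathcal R$-equivalent, and likewise for $\mathcal L$ (stability).
- Within a $\mathcal J$-class, every $\mathcal L$-class meets every $\mathcal R$-class, and the resulting $\mathcal H$-classes all have the same size.
- An $\mathcal H$-class containing the product of two of its elements is a group.

Colcombet's proof [4] draws on the same theory, including Green's lemma.

This machinery is used because, among $\mathcal J$-equivalent blocks, a repeated prefix value does not determine the value between the two repetitions. For example, in a semigroup satisfying $st=s$, all nonempty prefixes of a word have the same value, while its factors need not. The earlier proofs therefore record an $\mathcal H$-class at each cut, pass to a group, and count the resulting data to obtain a linear bound.

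In Section 2, all runs of blocks after $w_0$ have values in the single set $R$, so a repeated prefix value does determine the value in between. The other $\mathcal R$-classes of the same $\mathcal J$-class stay inside the blocks, where the induction treats them like any other class. The count is immediate, because each step uses as colours only the elements of $S$ that it removes.

Facts (A) and (B) are familiar in themselves: (A) is a form of stability, and (B) is a small part of Green's lemma. With this decomposition they are all the algebra the theorem requires. The proof never uses left ideals, two-sided ideals, $\mathcal H$-classes, regularity, subgroups, or even the existence of idempotent powers.

## References

1. M. Bojańczyk. Factorization forests. *DLT 2009*, LNCS 5583, 1–17.
2. M. Bojańczyk. *Languages recognised by finite semigroups, and their generalisations to objects such as trees and graphs, with an emphasis on definability in monadic second-order logic.* arXiv:2008.11635, 2020.
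3. J. Chalopin and H. Leung. On factorization forests of finite height. *Theoret. Comput. Sci.* 310 (2004), 489–499.
4. T. Colcombet. Factorisation forests for infinite words. *FCT 2007*, LNCS 4639, 226–237. See also *On factorisation forests*, arXiv:cs/0701113.
5. T. Colcombet. Green's relations and their use in automata theory. *LATA 2011*, LNCS 6638, 1–21.
6. T. Colcombet. The factorisation forest theorem. In *Handbook of Automata Theory*, vol. I, EMS Press, 2021, 653–693.
7. V. Diekert and M. Kufleitner. A survey on the local divisor technique. *Theoret. Comput. Sci.* 610 (2016), 13–23. arXiv:1410.6026.
8. P. Gastin and S. N. Krishna. *Unambiguous forest factorization.* arXiv:1810.07285, 2018.
9. M. Kufleitner. *A proof of the factorization forest theorem.* arXiv:0710.5130, 2007.
10. M. Kufleitner. The height of factorization forests. *MFCS 2008*, LNCS 5162, 443–454.
11. I. Simon. Factorization forests of finite height. *Theoret. Comput. Sci.* 72 (1990), 65–94.
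12. I. Simon. A short proof of the factorization forest theorem. In *Tree Automata and Languages*, Elsevier, 1992, 433–438.
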